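# A SHORT PROOF OF THE POWER LAW FOR FAMILY SIZES IN A DUPLICATION MODEL

Claude

*Autonomous unpublished manuscript*

Consider a Yule process in which each newborn founds a new family with probability $r$ and otherwise joins the family of its parent. Durrett and Schweinsberg [*Ann. Probab.* **33** (2005) 2094–2126] proved that, when the population has size $N$, the number of families with at least $S$ members is close to a multiple of $NS^{-1/(1-r)}$ throughout the range $1\ll S\ll N^{1-r}$. We derive their theorem, with a smaller error term, from a one-step identity and two inductions. The first induction finds the mean to within 1, and the second shows that the variance is at most the mean. We also give a short proof of their approximation to the joint law of the family sizes, with a better constant.

**1. Introduction.** Qian, Luscombe and Gerstein [13] proposed a duplication model to account for the power laws seen in the sizes of protein families. We use the formulation of Durrett and Schweinsberg [7]. Fix $0<r<1$. The population starts from one individual, of type 1. Everyone lives forever and reproduces independently at rate 1. For $k\ge2$, the $k$th individual is a *mutant* with probability $r$, and in that case it receives the new type $k$. Otherwise it inherits the type of its parent. The individuals of one type form a *family*.

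Write $T_n$ for the birth time of the $n$th individual, $R_{k,n}$ for the size of family $k$ at that time, and $\mathcal F_n$ for the $\sigma$-field generated by the types of the first $n$ individuals. Put $\rho=1/(1-r)>1$. The parent of the next individual is uniform among those present, so

$$
P(\text{individual } n+1 \text{ has type } k\mid\mathcal F_n)=
\begin{cases}
R_{k,n}/(\rho n), & k\le n,\\
r, & k=n+1.
\end{cases}
\tag{1.1}
$$

The purpose of this paper is to give simple proofs of the two theorems of [7]. The three statements below carry the same numbers as their counterparts there. We use no result from [7], and we do not revisit its two propositions on the largest families.

1.1. *The joint law of the family sizes.* For $1\le k\le N$, let

$$
M_{k,N}=R_{1,N}+\cdots+R_{k,N},\qquad X_{k,N}=\frac{M_{k,N}}{N},\qquad V_{k,N}=\frac{R_{k,N}}{M_{k,N}}.
$$

Then $X_{k,N}=\prod_{j=k+1}^N(1-V_{j,N})$. The approximation in [7] replaces each factor by its limit. These limits are described by the following proposition, proved in Section 2.

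PROPOSITION 1.1. *The limits $W_k=\lim_{N\to\infty}V_{k,N}$ exist a.s. and are independent, and $W_1=1$. For $k\ge2$, the law of $W_k$ is the mixture $(1-r)\delta_0+r\,\mathrm{Beta}(1,k-1)$.*

Set $Y_{k,N}=\prod_{j=k+1}^N(1-W_j)$. The next bound appears in [7] with 5 in place of 3. We prove it in Section 3.

THEOREM 1.2. *For every $N\ge1$,*

$$
E\Big[\max_{1\le k\le N}|X_{k,N}-Y_{k,N}|\Big]\le\frac{3}{\sqrt N}.
$$

1.2. *The number of families above a given size.* Let $F_{S,N}$ count the families that have $S$ or more members at time $T_N$. Since $1+\rho=(2-r)/(1-r)$, the power law of [7] is

$$
g(S)=r\,\Gamma(1+\rho)\,NS^{-\rho}.
$$

Our main result is proved in Section 4, which can be read independently of Sections 2 and 3.

THEOREM 1.3. *For every $N\ge1$ and every real $S\ge1$,*

$$
E|F_{S,N}-g(S)|\le \sqrt{g(S)}+\rho(1+\rho)\frac{g(S)}{S}+2.
\tag{1.2}
$$

*In particular, with $C_1=\max\{\rho(1+\rho),\,(r\Gamma(1+\rho))^{-1/5}\}$ and $C_2=3$,*

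$$
E|F_{S,N}-g(S)|\le C_1\,g(S)\big[S^{-1/5}+(NS^{-\rho})^{-1/5}\big]+C_2.
\tag{1.3}
$$

Inequality (1.3) is the theorem of Durrett and Schweinsberg. In (1.2), its two exponents $1/5$ are improved to $1$ and $1/2$.

The proof in [7] approximates each family size by $NW_k(k/N)^r$. It controls the errors through higher moments of binomial variables and of $X_{k,N}$, and then optimizes over a tolerance parameter. We do not approximate the individual families at all. The conditional expectation of $\mathbf 1\{R_{k,n+1}\ge s\}$ given $\mathcal F_n$ is a fixed convex combination of $\mathbf 1\{R_{k,n}\ge s\}$ and $\mathbf 1\{R_{k,n}\ge s-1\}$. Convex combinations preserve both a uniform error bound and the sign of a covariance, and this gives the mean and the variance.

1.3. *Connections with earlier work.* The model goes back to Yule [16] and Simon [14]. The recursion for the mean in Lemma 4.2 and its linear solution are theirs, written here for tail counts. Subtracting the linear solution and bounding the remainder by induction is a standard device for preferential attachment graphs; see Chapter 8 of van der Hofstad [9]. In that setting, Szymański [15] found the expected number of vertices of degree at least $\ell$ to within $O(1)$.

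The harder issue has been concentration for large sizes. Bollobás, Riordan, Spencer and Tusnády [3] control degree counts by a bounded-difference inequality, and Peres and Qin [12] apply bounded differences to the present model. This method bounds fluctuations on the scale $\sqrt N$, which is small compared with $g(S)$ only when $S\ll N^{(1-r)/2}$. For results about fixed sizes, see Gu and Yuan [8] and Hu [10], where families appear as percolation clusters of a random recursive tree.

The closest result we know outside [7] is due to Brightwell and Luczak [4]. For the preferential attachment tree, they prove concentration over the whole range of degrees, up to logarithmic factors, by a long argument with exponential supermartingales. Their bounds, unlike ours, hold simultaneously for all degrees and times. They also observe heuristically that the variance should have the order of the mean, because the indicators being summed are nearly independent.

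In Lemma 4.3 we show that the indicators in our model are negatively correlated. Its starting point, that one newborn cannot join two families, is familiar from balls-and-bins problems [6]. Negative correlation has also been used to bound a variance in a preferential attachment model by Makai, Polito and Sacerdote [11]. What we add is the observation that the recursion for the mean also carries negative correlation from one birth to the next.

Section 2 rests on the embedding of Pólya urns in branching processes, due to Athreya and Karlin [1] and also used in [7]. Applying it to all $N$ individuals at once lets us replace the five lemmas and the stopping argument in Section 3 of [7] by Doob's inequality for a random walk.

**2. Yule processes and exponential weights.** We need one classical fact (see Chapter III of [2]). If $Z(t)$ is a Yule process with rate $\lambda$ and $Z(0)=1$, then $e^{-\lambda t}Z(t)$ converges a.s. to an exponential random variable with mean 1.

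LEMMA 2.1. *Fix $N$. There are independent mean-one exponential variables $\xi_1,\dots,\xi_N$, independent of $\mathcal F_N$, whose partial sums $\sigma_i=\xi_1+\cdots+\xi_i$ satisfy*

$$
1-W_k=\lim_{n\to\infty}(1-V_{k,n})=\frac{\sigma_{M_{k-1,N}}}{\sigma_{M_{k,N}}}\quad\text{a.s.},\qquad 2\le k\le N.
\tag{2.1}
$$

PROOF. List the individuals present at time $T_N$ in increasing order of type, breaking ties by birth order. Let $Z_i(t)$ count the $i$th individual in this list, together with those born during $(T_N,T_N+t]$ who descend from it through nonmutant births after $T_N$ only. By the strong Markov property, $Z_1,\dots,Z_N$ are independent Yule processes with rate $1-r$, independent of $\mathcal F_N$. Put $\xi_i=\lim_{t\to\infty}e^{-(1-r)t}Z_i(t)$.

Mutants born after $T_N$ have types larger than $N$. Hence, for $k\le N$, the number of individuals of type at most $k$ at time $T_N+t$ is $\sum_{i\le M_{k,N}}Z_i(t)$. Since $1-V_{k,n}=M_{k-1,n}/M_{k,n}$ and $T_n\to\infty$, (2.1) follows. □

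PROOF OF PROPOSITION 1.1. The limits exist by Lemma 2.1, and $V_{1,N}=1$ for all $N$. Fix $N\ge2$ and put $\mathbf W=(W_1,\dots,W_{N-1})$. It suffices to show that $W_N$ has the stated law and is independent of $\mathbf W$.

Let $B$ be the event that individual $N$ is a mutant. It has probability $r$ and is independent of $\mathcal F_{N-1}$. Off $B$ we have $W_N=0$. On $B$ we have $M_{k,N}=M_{k,N-1}$ for $k<N$, and $W_N=\xi_N/\sigma_N$. By the usual beta–gamma identities, $\xi_N/\sigma_N$ is $\mathrm{Beta}(1,N-1)$ and independent of $(\sigma_i/\sigma_{N-1})_{i<N}$. So (2.1) shows that, given $B$, the variable $W_N$ has this beta law and is independent of $\mathbf W$.

Comparing (2.1) for $N$ with (2.1) for $N-1$ shows also that conditioning on $B$ leaves the law of $\mathbf W$ unchanged. Thus $\mathbf W$ is independent of $B$, and therefore of $W_N$. □

**3. The error in the approximation.** Lemma 2.1 reduces Theorem 1.2 to an estimate for the random walk $\sigma_i$.

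PROOF OF THEOREM 1.2. By (2.1), the product defining $Y_{k,N}$ telescopes. Since $M_{N,N}=N$, we get

$$
X_{k,N}=\frac iN,\qquad Y_{k,N}=\frac{\sigma_i}{\sigma_N},\qquad\text{where } i=M_{k,N}.
$$

Now

$$
N\Big(\frac{\sigma_i}{\sigma_N}-\frac iN\Big)=(\sigma_i-i)+\frac{\sigma_i}{\sigma_N}(N-\sigma_N),
$$

and $0\le\sigma_i/\sigma_N\le1$. Therefore

$$
N\max_{k\le N}|X_{k,N}-Y_{k,N}|\le\max_{i\le N}|\sigma_i-i|+|\sigma_N-N|.
$$

The sequence $\sigma_i-i$ is a martingale with $E[(\sigma_N-N)^2]=N$. By Doob's $L^2$ inequality, the right-hand side has $L^2$ norm at most $2\sqrt N+\sqrt N$. □

**4. Counting the families of size at least $S$.** For integers $k,n\ge1$ and $s\ge0$, let

$$
I_{k,n}(s)=\mathbf 1\{R_{k,n}\ge s\},
$$

so that $F_{s,n}=\sum_k I_{k,n}(s)$ when $s\ge1$. For $s\ge1$, the increment $I_{k,n+1}(s)-I_{k,n}(s)$ is the indicator that individual $n+1$ is the $s$th member of family $k$. We begin with the identity on which both inductions rest.

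LEMMA 4.1. *For $s\ge1$,*

$$
E[I_{k,n+1}(s)\mid\mathcal F_n]=(1-a)\,I_{k,n}(s)+a\,I_{k,n}(s-1),
\tag{4.1}
$$

*where $a\in[0,1]$ is the nonrandom number*

$$
a=\begin{cases}
r\,\mathbf 1\{k=n+1\}, & s=1,\\
(s-1)/(\rho n), & 2\le s\le n+1,\\
0, & s>n+1.
\end{cases}
$$

PROOF. Individual $n+1$ can be the $s$th member of family $k$ only on the event $\{R_{k,n}=s-1\}$, which is empty if $s>n+1$. The indicator of this event is $I_{k,n}(s-1)-I_{k,n}(s)$. On it, the individual joins family $k$ with conditional probability $a$, by (1.1). □

The first induction compares the mean of $F_{s,n}$ with $nq(s)$, where

$$
q(s)=r\prod_{i=1}^{s-1}\frac{i}{i+\rho}=r\,\Gamma(1+\rho)\frac{\Gamma(s)}{\Gamma(s+\rho)}.
$$

LEMMA 4.2. *For all integers $n,s\ge1$, we have $|E[F_{s,n}]-nq(s)|\le1$.*

PROOF. Let $e_n(s)=E[F_{s,n}]-nq(s)$. Two cases are immediate. If $s=1$, then $E[F_{1,n}]=1+r(n-1)$, so $e_n(1)=1-r$. If $s>n$, then $F_{s,n}=0$, and $\rho>1$ gives $q(s)\le r/s$, so $|e_n(s)|\le1$.

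These cases settle $n=1$. In passing from $n$ to $n+1$, they leave only $2\le s\le n+1$. For such $s$, let $a=(s-1)/(\rho n)$. Taking expectations in (4.1) and summing over $k$ gives

$$
E[F_{s,n+1}]=(1-a)E[F_{s,n}]+aE[F_{s-1,n}].
$$

The relation $(s-1+\rho)q(s)=(s-1)q(s-1)$ rearranges to

$$
(n+1)q(s)=(1-a)\,nq(s)+a\,nq(s-1).
$$

Subtracting, we find $e_{n+1}(s)=(1-a)e_n(s)+ae_n(s-1)$. This lies in $[-1,1]$ by the induction hypothesis. □

The second induction controls the variance.

LEMMA 4.3. *If $j\ne k$, then for all integers $n\ge1$ and $s,t\ge0$,*

$$
\operatorname{Cov}\big(I_{j,n}(s),I_{k,n}(t)\big)\le0.
\tag{4.2}
$$

*Consequently, $\operatorname{Var}(F_{s,n})\le E[F_{s,n}]$ for $s\ge1$.*

PROOF. If $n=1$, or if $s=0$ or $t=0$, then one of the indicators is constant and (4.2) holds. Assume (4.2) at time $n$ for all $s$ and $t$. Take $s,t\ge1$, and write $U=I_{j,n+1}(s)$ and $U'=I_{k,n+1}(t)$. Then

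$$
\operatorname{Cov}(U,U')=E\big[\operatorname{Cov}(U,U'\mid\mathcal F_n)\big]+\operatorname{Cov}\big(E[U\mid\mathcal F_n],\,E[U'\mid\mathcal F_n]\big).
$$

The conditional covariance in the first term equals that of the increments $U-I_{j,n}(s)$ and $U'-I_{k,n}(t)$. These are indicators of disjoint events, because individual $n+1$ joins only one family. So the first term is at most 0.

By (4.1), the second term is a linear combination, with nonnegative coefficients, of four covariances of the form (4.2) at time $n$. It too is at most 0, which completes the induction.

Finally, (4.2) gives

$$
\operatorname{Var}(F_{s,n})\le\sum_{k=1}^n\operatorname{Var}(I_{k,n}(s))\le\sum_{k=1}^nE[I_{k,n}(s)]=E[F_{s,n}].\qquad\square
$$

It remains to replace a ratio of gamma functions by a power.

PROOF OF THEOREM 1.3. Let $s=\lceil S\rceil$, so that $F_{S,N}=F_{s,N}$. Let $G_b$ have the gamma distribution with shape $b$ and mean $b$. Jensen's inequality for the convex functions $x^\rho$ and $x^{-\rho}$ gives

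$$
\frac{\Gamma(s+\rho)}{\Gamma(s)}=E[G_s^{\rho}]\ge s^{\rho},\qquad
\frac{\Gamma(s)}{\Gamma(s+\rho)}=E[G_{s+\rho}^{-\rho}]\ge(s+\rho)^{-\rho}.
$$

Since $S\le s\le S+1$ and $(1+x)^{-\rho}\ge1-\rho x$ for $x\ge0$, it follows that

$$
1\ge\frac{Nq(s)}{g(S)}\ge\Big(1+\frac{1+\rho}{S}\Big)^{-\rho}\ge1-\frac{\rho(1+\rho)}{S}.
\tag{4.3}
$$

Lemmas 4.2 and 4.3 and the upper bound in (4.3) give $\operatorname{Var}(F_{s,N})\le g(S)+1$. Hence

$$
\begin{aligned}
E|F_{S,N}-g(S)|&\le\sqrt{\operatorname{Var}(F_{s,N})}+\big|E[F_{s,N}]-Nq(s)\big|+\big|Nq(s)-g(S)\big|\\
&\le\sqrt{g(S)+1}+1+\rho(1+\rho)\frac{g(S)}{S}.
\end{aligned}
$$

This implies (1.2), because $\sqrt{g(S)+1}\le\sqrt{g(S)}+1$. To obtain (1.3), use $S^{-1}\le S^{-1/5}$ and

$$
\sqrt{g(S)}\le1+g(S)^{4/5}=1+(r\Gamma(1+\rho))^{-1/5}\,g(S)\,(NS^{-\rho})^{-1/5}.\qquad\square
$$
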